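# The homotopic Schneider theorem: an unconditional form and a counterexample to Hess's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hess proved a homotopic version of Schneider's structure theorem for Hopf–Galois extensions, assuming a conjecture and several technical hypotheses. For dg Hopf algebras with bijective antipode over a field, we prove a structure theorem with no such assumptions, and we deduce Hess's theorem without the conjecture. We then show that the conjecture is false, even for a commutative Hopf algebra and a cofibrant, homotopically faithfully flat extension. Finally, we prove the conjecture for two large classes of Hopf algebras.

## 1. Introduction

We work with unbounded cochain complexes over a field $k$, and write $h^*$ for cohomology. Throughout:

- $H$ is a dg Hopf algebra with bijective antipode $S$;
- $A$ is a right $H$-comodule algebra;
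- $\varphi:B\to A$ is a map of dg algebras with image in the coinvariants $A^H$.

Let $\mathcal M_A^H$ be the category of right dg Hopf modules, and let $\mathbf D$ denote localization at quasi-isomorphisms. The induction functor $-\otimes_BA$ factors through descent data:
$$\mathrm{Mod}_B\xrightarrow{\ \mathrm{Can}\ }\mathrm{Desc}(\varphi)\xrightarrow{\ \beta_*\ }\mathcal M_A^H .$$
Its derived functor is $F:\mathbf D(B)\to\mathbf D(\mathcal M_A^H)$. Induction is a Quillen equivalence exactly when $F$ is an equivalence.

Call $\varphi$ **Galois** if the map $B\to A^{hH}$ to the homotopy coinvariants and the map
$$\beta:A\otimes^L_BA\to A\otimes H,\qquad a\otimes b\mapsto ab_0\otimes b_1,$$
are quasi-isomorphisms. When $A$ is cofibrant over $B$, this is Hess's definition of a homotopic Hopf–Galois extension [H, Def. 3.2]. "Cofibrant over $B$" will mean cofibrant as a left module; by Lemma 2.1 this can always be arranged. Following Hess, $A$ is **homotopically faithfully flat** if Can is a Quillen equivalence.

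Consider two statements.

1. $\varphi$ is Galois and $A$ is homotopically faithfully flat over $B$.
2. $F$ is an equivalence.

### Known results

Schneider [S, Thm. I] proved the classical form of (1)⇔(2). Extending work of Doi, he also characterized these conditions by coflatness of $A$.

Hess conjectured that $\beta_*$ is a Quillen equivalence for every homotopic Hopf–Galois extension [H, Conj. 4.20], noting that conditions on $\varphi$ might be needed. Her main theorem [H, Thm. 4.24] is stated in a general monoidal model category. It gives (1)⇔(2) assuming this conjecture and three further hypotheses:

- $A$ is cofibrant as a $B$-module;
- $M\otimes_BA$ is fibrant in $\mathcal M_A^H$ for every cofibrant $M$;
- $M\otimes_B-$ preserves equalizers up to weak equivalence.

Later work [K, BH2] built the conclusion of the conjecture into the definition. Berglund and Hess proved a faithfully flat descent theorem for Can [BH1, Cor. 4.12]. They showed that a map of corings induces a Quillen equivalence exactly when it is *copure*, which is a condition on all fibrant comodules [BH1, Prop. 4.5]. For the modified definition they obtained a descent characterization in a finite-type dg setting [BH2].

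A quasi-isomorphism of simply connected dg coalgebras induces an equivalence on connective comodules [Pé]. For general dg coalgebras the analogous statement fails, by an example attributed to Kaledin [Po, §2.4]. That example does not concern Galois maps. To my knowledge, the conjecture and the unconditional status of (1)⇔(2) have remained open.

### New results

A comodule $X$ is **h-injective** if $\mathrm{Hom}_H(Z,X)$ is acyclic for every acyclic comodule $Z$. Let $A\to A'$ be a quasi-isomorphism to an h-injective comodule. Call $A$ **homotopically coflat** if $(Z\otimes A')^H$ is acyclic for every acyclic $Z$. This does not depend on $A'$, which is unique up to homotopy equivalence.

**Theorem A.** *The following are equivalent.*

- (a) *$F$ is an equivalence.*
- (b) *$\varphi$ is Galois and $A$ is homotopically coflat.*
- (c) *$A\otimes_B^L-$ is an equivalence between the derived categories of left $B$-modules and left Hopf modules.*

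*If $A$ is cofibrant over $B$, these conditions imply (1). They hold whenever $\varphi$ is Galois and $M\otimes_BA$ is h-injective for all cofibrant $M$.*

Fibrant Hopf modules are h-injective, so we obtain Hess's theorem without the conjecture and without the equalizer hypothesis.

**Corollary.** *Suppose $A$ is cofibrant over $B$ and $M\otimes_BA$ is fibrant for every cofibrant $M$. Then (1) and (2) are equivalent, and they hold as soon as $\varphi$ is Galois.*

Unlike in the classical theory, coflatness in Theorem A cannot be replaced by faithful flatness.

**Theorem B.** *Over every field there are a graded-commutative Hopf algebra $H$ with zero differential and a homotopic $H$-Hopf–Galois extension $B\to A$ with the following properties. The algebra $A$ is cofibrant over $B$ on both sides and homotopically faithfully flat, but $F$ is not an equivalence.*

*Hence $\beta_*$ is not a Quillen equivalence. Both [H, Conj. 4.20] and the unconditional implication (1)⇒(2) are false.*

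For many Hopf algebras this failure cannot occur.

**Theorem C.** *Suppose one of the following holds.*

- (i) *Some non-acyclic finite-dimensional comodule lies in the thick subcategory of $\mathbf D(\mathrm{Comod}_H)$ generated by the cofree comodules.*
- (ii) *$H$ is conilpotent, that is, every nonzero comodule has a nonzero coinvariant.*

*Then Hess's conjecture and (1)⇔(2) hold for every $\varphi$ with $A$ cofibrant over $B$.*

Case (i) includes all finite-dimensional dg Hopf algebras. It also includes ordinary Hopf algebras whose trivial comodule has finite injective dimension, such as coordinate rings of affine algebraic groups in characteristic zero. Case (ii) includes all connected chain or cochain Hopf algebras.

**Scope.** The positive results require no boundedness or finite-type assumptions, but they are proved only for complexes over a field. The counterexample uses unbounded algebras, so it does not decide the conjecture within nonnegatively graded chain complexes.

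## 2. Preliminaries

Koszul signs are suppressed. The notation $M\otimes_R^LN$ always means the two-sided bar construction. Tensor products of comodules have the diagonal coaction unless stated otherwise.

We use three standard facts.

**(C1)** Every comodule is the union of its finite-dimensional subcomodules. Duality $V\mapsto V^*$ is an anti-equivalence on finite-dimensional comodules, with
$$\mathrm{Hom}_H(Z\otimes V,X)\cong\mathrm{Hom}_H(Z,X\otimes V^*),\qquad \mathrm{Hom}_H(V^*\otimes Z,X)\cong\mathrm{Hom}_H(Z,V\otimes X).$$
Thus tensoring on either side with a finite-dimensional comodule preserves h-injectivity.

**(C2)** The flip gives $(X\otimes Y)^H\cong(Y'\otimes X)^H$, where $Y'$ is $Y$ with coaction twisted by $S^{-2}$. Indeed, $\sum x\otimes y$ is coinvariant exactly when $\sum x\otimes y_0\otimes y_1=\sum x_0\otimes y\otimes S(x_1)$.

**(C3)** The comodules $X\otimes H$ and $H\otimes X$ are cofree, and the counit of $H$ identifies their coinvariants with $X$. Cofree comodules are h-injective.

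Module categories carry their projective model structures. The next two lemmas show that all the model structures assumed in Hess's conjecture exist here.

We use the criterion of [HKRS, Thm. 2.2.1], with the correction in [GKR]. It says that a left adjoint from a locally presentable category to a combinatorial model category left-induces a model structure, provided there are natural underlying-cofibrant replacements admitting good cylinders. Our cylinders are obtained by tensoring with the chain complex of an interval.

**Lemma 2.1.**

- (a) *The model structure on $\mathcal M_A^H$ left-induced from $\mathrm{Mod}_A$ exists. Its fibrant objects are h-injective comodules.*
- (b) *Comodule algebras have a model structure for which $(-)^H$ is right Quillen. There is a quasi-isomorphism of comodule algebras $A\to A'$ with $A'$ h-injective, and $A^{hH}\simeq (A')^H$ for any such $A'$.*
- (c) *$\varphi$ factors as $B\to\widetilde A\to A$, where $\widetilde A$ is cofibrant over $B$ on both sides and $\widetilde A\to A$ is a quasi-isomorphism of comodule algebras.*
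- (d) *A quasi-isomorphism $A\to A'$ of comodule algebras induces an equivalence of derived categories of Hopf modules, compatible with $F$.*

*Proof.* (a) Use the replacement $N\otimes_A^LA\to N$. For $A=k$ we obtain a model structure on comodules whose cofibrations are the monomorphisms. Its fibrant objects are h-injective, because $Z\to\mathrm{cone}(\mathrm{id}_Z)$ is a trivial cofibration for acyclic $Z$. In general $-\otimes A$ is left Quillen, so a fibrant Hopf module is a fibrant comodule.

(b), (c) The model structure on comodules is combinatorial [BHKKRS, Thm. 2.23]. Colimits of comodule algebras are computed in dg algebras. The tensor algebra functor takes (trivial) cofibrations of comodules to (trivial) cofibrations of underlying dg algebras. The small object argument therefore gives a model structure on comodule algebras right-induced from comodules, and $(-)^H$ is right Quillen for it.

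Homotopy coinvariants are right adjoint to the trivial-coaction functor on homotopy categories. So they agree for all model structures with these weak equivalences for which $(-)^H$ is right Quillen. A quasi-isomorphism between h-injective comodules is a homotopy equivalence, and (b) follows.

For (c), factor $\varphi$ as a relative cell complex followed by a trivial fibration. The first map is a cofibration of dg algebras. The word-length filtration of each cell attachment shows that $\widetilde A$ is cofibrant over $B$ on both sides.

(d) Restriction has the inverse $-\otimes_A^LA'$. ∎

**Lemma 2.2** (compare [BH1, Cor. 4.12]). *Let $A$ be cofibrant over $B$. Then the left-induced model structure on $\mathrm{Desc}(\varphi)$ exists, and Can identifies its homotopy category with $\mathbf D(B)/\ker F$. In particular, $A$ is homotopically faithfully flat if and only if $\ker F=0$.*

*Proof.* The functor $-\otimes_BA$ is exact and preserves quasi-isomorphisms. Let Coinv be the right adjoint of Can. Tensoring the equalizer that defines $\mathrm{Coinv}\,N$ with $A$ shows that the counit $\mathrm{Can}\,\mathrm{Coinv}\,N\to N$ is an isomorphism. The replacement $\mathrm{Can}(\mathrm{Coinv}(N)\otimes_B^LB)\to N$ now gives the model structure.

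By a triangle identity, Can also inverts the unit. Hence the adjunction becomes an equivalence once we invert the quasi-isomorphisms of descent data and the module maps that Can takes to quasi-isomorphisms. The latter localization is $\mathbf D(B)/\ker F$. ∎

## 3. Proof of Theorem A

For the equivalence of (a), (b) and (c), Lemma 2.1 allows us to assume that $A$ is h-injective. For a Hopf module $N$, let
$$\mu_N:N^H\otimes_B^LA\to N$$
be the multiplication map.

A **null sequence** is a sequence $V_1\subset V_2\subset\cdots$ of finite-dimensional comodules with acyclic union. Every finite-dimensional subcomodule of an acyclic comodule $Z$ begins a null sequence inside $Z$. Therefore $A$ is homotopically coflat if and only if
$$\operatorname{colim}_n h^*\big((V_n\otimes A)^H\big)=0\quad\text{for every null sequence.}\tag{3.1}$$

A right Hopf module $N$ is a comodule retract of $N\otimes A$, and a left one is a retract of $A\otimes N$. By (C2), coflatness therefore implies that $(-)^H$ preserves acyclicity of both right and left Hopf modules. It then also preserves quasi-isomorphisms between them.

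**(b)⇒(a).** This adapts the classical argument in [S]. We have $F(M)^H=M\otimes_B^LA^H\simeq M$. It remains to show that every $\mu_N$ is a quasi-isomorphism.

Consider
$$\beta':A\otimes_B^LA\to A\otimes H,\qquad a\otimes b\mapsto a_0b\otimes a_1.$$
It is the composite of $\beta$ with the bijection $a\otimes h\mapsto a_0\otimes a_1S(h)$, so it is a quasi-isomorphism. Give the source the coaction of its first factor. Give the target the coaction of $H$ alone and the diagonal left $A$-action. Then $\beta'$ is a map of left Hopf modules.

For $N=X\otimes A$, (C3) identifies $\mu_N$ with $(X\otimes\beta')^H$. By (C2), its cone is the complex of coinvariants of an acyclic left Hopf module. Thus $\mu_{X\otimes A}$ is a quasi-isomorphism.

For general $N$, the resolution $N\otimes_A^LA$ has an exhaustive filtration, split as graded comodules, with quotients of the form $X\otimes A$. So $\mu$ is a quasi-isomorphism for this resolution, and hence for $N$.

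**(a)⇒(b).** For h-injective $N$, adjunction gives
$$\mathrm{Hom}_{\mathbf D(\mathcal M_A^H)}(A,N[n])=h^n(N^H).$$
Full faithfulness of $F$ thus gives $B\simeq A^H$. The object $A=F(B)$ is compact. For a null sequence, the modules $V_n\otimes A$ are h-injective and have zero homotopy colimit. Compactness gives (3.1).

Now $\mu$ descends to the derived category. It is invertible on every $F(M)$, and therefore on every object. On the cofree Hopf module $A\otimes H$ it is $\beta$. This proves (b).

**(b)⇔(c).** Apply the above to $A^{op}$ and $H^{op}$. Their Galois map is $\beta'$, and coflatness is unchanged by (C2).

If $A$ is cofibrant over $B$, then (a) and (b) imply (1) by Lemma 2.2.

For the last assertion of Theorem A we need a lemma. Its direct-sum argument comes from the theory of Mittag-Leffler towers [E]. Let $R$ be $k$ or $A$. Call a left Hopf $R$-module *finite* if it is built by finitely many cones from modules $R\otimes V$ with $V$ finite-dimensional.

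**Lemma 3.1.** *Let $Y_1\to Y_2\to\cdots$ be finite left Hopf $R$-modules with acyclic colimit. Let $X$ be a left Hopf $R$-module such that all direct sums of shifts of $X$ are h-injective comodules. Put $T_n=h^*\mathrm{Hom}^H_R(Y_n,X)$. Then $T_n\to T_1$ is zero for some $n$.*

*Proof.* Put $X'=\bigoplus_{j\ge1,\ r\in\mathbb Z}X[r]$. Adjunction and induction on cones give $\mathrm{Hom}_{\mathbf D}(Y_n,X')=\bigoplus_jT_n$. Since the homotopy colimit of the $Y_n$ is zero, the map $1-\mathrm{shift}$ is bijective on $\prod_n\bigoplus_jT_n$. In particular it is injective on $\prod_nT_n$.

Suppose that for every $n$ some $t_n\in T_n$ has nonzero image in $T_1$. Place $t_n$ in the summand $j=n$, and let $(u_n)$ be the preimage of the resulting sequence. By injectivity, the $j$-th component of $u_1$ is the image of $t_j$. So $u_1$ has infinitely many nonzero components, a contradiction. ∎

Now assume that $\varphi$ is Galois and that $M\otimes_BA$ is h-injective for all cofibrant $M$. Then $A$, and every $M\otimes_B^LA$, is h-injective. We verify (3.1).

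Take a null sequence and a homogeneous cocycle in $(V_1\otimes A)^H$. By (C1), its image in $(V_n\otimes A)^H$ corresponds to a closed map of left Hopf modules $c_n:A\otimes V_n^*\to A$. We must show that some $c_n$ is null-homotopic.

Put $L_n=(A\otimes V_n^*)^H=\mathrm{Hom}_H(V_n,A)$, a left $B$-module. Put $J=\mathrm{Hom}_k(A^H,k)$, a right $B$-module. Then
$$J\otimes_B^LL_n=\mathrm{Hom}_H(V_n,J\otimes_B^LA).$$
By Lemma 3.1 with $R=k$, we can fix $n$ such that $J\otimes_B^LL_n\to J\otimes_B^LL_1$ is zero on cohomology.

*Step 1: if $P$ is a finite semifree left $B$-module, every composite $P\to L_n\xrightarrow{c_n}A^H$ is null-homotopic.* The $k$-dual of $\mathrm{Hom}_B(P,A^H)$ is $J\otimes_BP$. Pairing with the class of the composite is the map
$$h^*(J\otimes_B^LP)\to h^*(J\otimes_B^LL_n)\to h^*(J\otimes_B^LL_1)\to h^*(J\otimes_B^LA^H)\to k.$$
This is zero by the choice of $n$.

*Step 2: the map $A\otimes_B^LL_n\to A\otimes V_n^*$ is a quasi-isomorphism.* It equals $\mathrm{Hom}_H(V_n,\beta)$, where the source and target of $\beta$ carry the coaction of their last factor. Both are h-injective, so $\beta$ is a homotopy equivalence of comodules.

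*Step 3.* Write a semifree resolution of $L_n$ as a directed union of finite semifree submodules $P_\alpha$. Put
$$Y_\alpha=\mathrm{cone}(A\otimes_BP_\alpha\to A\otimes V_n^*).$$
These Hopf modules are finite, and their union $Y$ is acyclic by Step 2. Each $Y_\alpha$ is finite semifree over $A$. So $Y_\alpha\to Y$ has an $A$-linear null-homotopy, and this lands in some $Y_{\alpha'}$. We can therefore choose a sequence of the $Y_\alpha$ with acyclic union, starting with $P_\alpha=0$.

Apply Lemma 3.1 with $R=X=A$. By the long exact sequence of the cone, for some $\alpha$ the restriction
$$h^*\mathrm{Hom}_A^H(A\otimes V_n^*,A)\to h^*\mathrm{Hom}_B(P_\alpha,A^H)$$
is injective. It kills $c_n$ by Step 1, so $c_n$ is null-homotopic. This proves (3.1) and completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

We may assume that $k^\times$ contains an element $q$ of infinite order. Otherwise, construct the example over $k(q)$ and regard it over $k$. Our Hopf algebra is defined over $k$, and restricting scalars changes neither the Galois map nor the categories of modules, descent data and Hopf modules. Nor does it change $h^*(A^{hH})=\mathrm{Hom}_{\mathbf D}(A,A[*])$.

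Let $\Gamma=\bigoplus_{j\ge1}\mathbb Z\delta_j$, and let $\Gamma_i$ be the span of $\delta_1,\dots,\delta_i$. A **$\Gamma$-algebra** is a dg algebra $R=\bigoplus_aR_a$ with an additional grading by $\Gamma$, called the *weight* $w$. The differential preserves weight, and weight contributes no signs. The group algebra $k\Gamma$ has basis elements $g_a$ of degree $0$ and weight $a$.

The example is the Koszul complex of a product of $\Gamma$-algebras $E^{(i)}$. Taking a product preserves h-injectivity. Modulo the direct sum of the factors, the parts of weight $-\delta_j$ become acyclic. This prevents $F$ from being an equivalence, but we arrange that the Galois map does not detect it.

### 4.1 The Hopf algebra

Let $\mathcal X=\{z_j,y_j:j\ge1\}$ be variables of degree $0$, with $w(z_j)=\delta_j$ and $w(y_j)=\delta_j-\delta_{j+1}$. Let $\Lambda$ be the exterior algebra on generators $\tau_x$ of degree $-1$, for $x\in\mathcal X$. Define
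$$H=k\Gamma\otimes\Lambda,\qquad d=0,\qquad \Delta g_a=g_a\otimes g_a,\qquad \Delta\tau_x=\tau_x\otimes g_{w(x)}+1\otimes\tau_x .$$
This is a graded-commutative Hopf algebra with $S(\tau_x)=-\tau_xg_{-w(x)}$ and $S^2=\mathrm{id}$.

For a dg $k[\mathcal X]$-module $M$, let $\mathrm{Kos}(M)=M\otimes\Lambda$ with $d\tau_x=x$. This functor is exact. It preserves quasi-isomorphisms, being a filtered colimit of iterated cones.

If $M$ is $\Gamma$-graded, then $\mathrm{Kos}(M)$ is an $H$-comodule via
$$\rho(m\lambda)=(m\otimes g_{w(m)})\Delta(\lambda)\qquad(\lambda\in\Lambda).$$
As a graded comodule it is coinduced along $H\to k\Gamma$. Hence there is a natural isomorphism of graded vector spaces
$$\mathrm{Hom}_H(Z,\mathrm{Kos}\,M)\cong\mathrm{Hom}_{k\Gamma}(Z,M),\tag{4.1}$$
where the right side consists of the weight-preserving maps. In particular, $\mathrm{Kos}(M)^H=M_0$.

**Lemma 4.1.** *Let $M$ be the product, in $\Gamma$-graded dg modules, of modules $M^{(i)}$. Suppose each $M^{(i)}$ has a finite filtration on whose quotients $\mathcal X$ acts by zero. Then $\mathrm{Kos}(M)$ is h-injective.*

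*Proof.* Let $Z$ be acyclic. By (4.1), the functor $\mathrm{Hom}_H(Z,\mathrm{Kos}(-))$ is exact and preserves products. When $\mathcal X$ acts by zero, (4.1) is an isomorphism of complexes, and its right side is acyclic. ∎

### 4.2 Iterated Rees algebras

**Lemma 4.2.** *For each $i\ge1$ there is a $\Gamma_i$-algebra $C^{(i)}$ concentrated in degrees $0,\dots,i$, with a surjection $C^{(i)}\to k\Gamma_i$ whose kernel $\mathfrak a^{(i)}$ is nilpotent, and with the following properties.*

- (a) *The ideal $\mathfrak a^{(i)}$ contains central degree-zero cocycles $z_j$ for $j\le i$ and $y_j$ for $j<i$, of the weights above, with $z_j=z_{j+1}y_j$. If $j+2\le i$, then $y_j$ is $z_{j+2}$ times a cocycle.*
- (b) *For $j<i$ there is a unit $s_j$ of degree $0$ and weight $\delta_j$ such that $ds_j=z_{j+1}\eta_j$ for a cocycle $\eta_j$.*
- (c) *In degrees below $i$, we have $h^*(C^{(i)}_0)=k\cdot1$ and $h^*(C^{(i)}_{-\delta_j})=0$ for $j\le i$.*

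*Proof.* Let $\Omega$ be the dg algebra of noncommutative differential forms on $k[s^{\pm1}]$. In degree $p$ it has the basis
$$s^{a_0}\,d(s^{a_1})\cdots d(s^{a_p}),\qquad a_1,\dots,a_p\ne0.$$
The differential maps the basis elements with $a_0\ne0$ bijectively to those of positive degree with $a_0=0$. Thus $h^*\Omega=k$. Killing positive degrees gives a map $\Omega\to k[s^{\pm1}]$.

Start with $T=k$ and perform the following step for $m=0,\dots,i-1$. Suppose $T$ is a $\Gamma_m$-algebra in degrees $0,\dots,i$, with $T/\mathfrak a=k\Gamma_m$ and $\mathfrak a^N=0$ for some $N\geq1$. Form the extended Rees algebra and its quotient
$$R=\bigoplus_{r\in\mathbb Z}\mathfrak a^{-r}z^r\subset T[z^{\pm1}],\qquad R'=R/z^NR.$$
Here $z$ is a central cocycle of degree $0$, and $\mathfrak a^n=T$ for $n\le0$. The coefficient of $z^r$ in $R'$ is $\mathfrak a^{-r}/\mathfrak a^{N-r}$. In particular it is $T$ for $r=0$ and $\mathfrak a$ for $r=-1$. Put
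$$T^+=(R'\otimes\Omega)/(\text{degrees}>i).$$
Give $z_{m+1}=z$ and $s_{m+1}=s$ the weight $\delta_{m+1}$.

There is a map $R'\to T/\mathfrak a$ that kills all components with $r\ne0$. Its kernel is generated by $z$ and $\mathfrak az^{-1}$, so it is nilpotent. Together with $\Omega\to k[s^{\pm1}]$, it gives a surjection $T^+\to k\Gamma_{m+1}$ with nilpotent kernel $\mathfrak a^+$. The map $T\to T^+$ preserves centrality and sends $\mathfrak a$ into $\mathfrak a^+$.

Every cocycle $c\in\mathfrak a$ factors in $T^+$ as $z\cdot(cz^{-1})$. Here $cz^{-1}$ is a cocycle in $\mathfrak a^+$, and it is central if $c$ is. Applying this to $z_m$, $y_{m-1}$ and $ds_m$ gives (a) and (b).

In degrees below $i$ we have $h^*T^+=h^*R'$. So in these degrees the cohomology in weights belonging to $\Gamma_m$ is unchanged, and the cohomology in weight $-\delta_{m+1}$ is $h^*(\mathfrak a_0)$. Since $T_0=k\oplus\mathfrak a_0$, the latter vanishes by induction. This gives (c). ∎

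### 4.3 Strongly graded algebras

For a $\Gamma$-algebra $R$, let $Q(R)$ be the cone of
$$R\otimes_{R_0}^LR\to R\otimes k\Gamma,\qquad r\otimes r'\mapsto rr'\otimes g_{w(r')}.$$
Call $R$ **strongly graded** if $Q(R)$ is acyclic.

Let $R\langle a\rangle$ be the weight shift with $R\langle a\rangle_b=R_{a+b}$. Let $G(R)$ be the set of $a$ for which $R_a\otimes_{R_0}^LR\to R\langle a\rangle$ is a quasi-isomorphism. Then $R$ is strongly graded exactly when $G(R)=\Gamma$.

The $\Gamma$-graded right $R$-modules $M$ for which $M_0\otimes_{R_0}^LR\to M$ is a quasi-isomorphism form the localizing subcategory generated by $R$. This has three consequences:

- $G(R)$ is closed under addition.
- $G(R)\subset G(R')$ for every map $R\to R'$ of $\Gamma$-algebras.
- $G(R)$ contains $\pm w(u)$ for every homogeneous invertible cocycle $u$.

**Lemma 4.3.** *For each $i\ge1$ there is a strongly graded $\Gamma$-algebra $P^{(i)}$, with $1\ne0$ in cohomology, that has the following property. If $b\in\Gamma_i$, $|d|\le2i$ and $h^d(P^{(i)}_b)\ne0$, then $b=0$ and $d\ge0$.*

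*Proof.* For even $n>0$, let $P=P(n)$ have generators $t,\xi,\sigma^{\pm1}$ of degrees $-n,\ n+1,\ 0$, and relations
$$t^2=\xi^2=0,\qquad t\xi=\xi t,\qquad \sigma\xi=\xi\sigma,\qquad \sigma t=qt\sigma .$$
Give $\sigma$ weight $1$, and give $t$ and $\xi$ weight $0$. The differential is the graded commutator with $\xi t$. It vanishes on $P_0$, and
$$d\sigma^b=(1-q^b)\xi t\sigma^b.$$
So $h^*P_0$ lies in degrees $0,1,-n,n+1$. For $b\ne0$, $h^*P_b$ lies in degrees $-n$ and $n+1$.

We claim that $P_b\otimes_{P_0}^LP_c\to P_{b+c}$ is a quasi-isomorphism. The module $P_b$ is graded-free of rank one, and $P_c$ is a finite extension of shifts of $k$. It therefore suffices to treat the map $P_b\otimes_{P_0}^Lk\to P_b\otimes_{P_0}k=k$.

Let $U\to k$ be the tensor product of the standard semifree resolutions over $k[t]/t^2$ and $k[\xi]/\xi^2$. Its differential $d_U$ raises word length in $t,\xi$ by exactly one. The complex $P_b\otimes_{P_0}U$ is $U$ with differential $d_U+\lambda\xi t$, for a scalar $\lambda$. The word-length filtration has three steps, and its spectral sequence has $E_2=h^*U=k$, in length zero. This proves the claim.

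Put $n_j=10^ji$ and
$$P^{(i)}=P(n_1)\otimes\cdots\otimes P(n_i)\otimes k[\sigma_j^{\pm1}:j>i].$$
Here the $j$-th generator $\sigma$ has degree $0$ and weight $\delta_j$. All $\pm\delta_j$ lie in $G(P^{(i)})$, so this algebra is strongly graded.

Consider a Künneth basis class of weight $b\in\Gamma_i$. If all its factors have degree $0$ or $1$, then $b=0$ and its degree is nonnegative. Otherwise, let $j$ be the largest index of a factor of some other degree. The degree of the class then has absolute value at least $n_j-\sum_{l<j}n_l-i>2i$. ∎

### 4.4 The extension

Define
$$E^{(i)}=C^{(i)}\otimes P^{(i)},\qquad \check E^{(i)}=k\Gamma_i\otimes P^{(i)}.$$
Each $E^{(i)}$ is strongly graded, because it receives a map from $P^{(i)}$.

Suppose $|d|<i$ and $a\in\Gamma_i$. By Lemma 4.3, the Künneth formula for $h^d(E_a^{(i)})$ involves only the terms $h^e(C^{(i)}_a)\otimes h^{d-e}(P_0^{(i)})$ with $e<i$. Lemma 4.2(c) therefore gives
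$$h^d(E^{(i)}_{-\delta_j})=0\quad(j\le i),\qquad h^d(E_0^{(i)})\xrightarrow{\ \cong\ }h^d(\check E_0^{(i)})\qquad(|d|<i).\tag{4.2}$$

Form the products in $\Gamma$-algebras, and their quotients
$$E=\prod_iE^{(i)},\qquad E^\infty=E\Big/\bigoplus_iE^{(i)},\qquad \check E^\infty=\prod_i\check E^{(i)}\Big/\bigoplus_i\check E^{(i)}.$$
Let $e_i\in E_0$ be the central idempotent of the $i$-th factor. The elements $z_j,y_j$ define central cocycles in $E$; we set the finitely many undefined components equal to zero.

In $E^\infty$, properties (a) and (b) of Lemma 4.2 give elements $z_j,y_j,s_j,\eta_j$ satisfying the stated relations for all $j$. By (4.2),
$$E^\infty_{-\delta_j}\text{ is acyclic for all }j,\qquad E_0^\infty\to\check E_0^\infty\text{ is a quasi-isomorphism}.\tag{4.3}$$

Our extension is
$$B=E_0\longrightarrow K=\mathrm{Kos}(E).$$

**Homotopy coinvariants.** Filter $E^{(i)}$ by the powers of $\mathfrak a^{(i)}\otimes P^{(i)}$. Lemma 4.1 shows that $K$ is h-injective. Hence $K^{hH}\simeq K^H=B$.

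**The Galois map is a quasi-isomorphism.** The complex $Q(E)$ has two commuting actions of $k[\mathcal X]$. On $E\otimes_B^LE$, the variable $x$ acts on the first or on the last factor. On $E\otimes k\Gamma$ it acts correspondingly by $x\otimes1$ or by $x\otimes g_{w(x)}$. Write $\mathrm{Kos}^2$ for the Koszul complex with respect to both actions.

The algebra $K\otimes H$ is exterior over $E\otimes k\Gamma$ on the elements $\tau_x\otimes1$ and $\rho(\tau_x)$. Their differentials are $x\otimes1$ and $x\otimes g_{w(x)}$. Therefore
$$\mathrm{cone}(\beta)=\mathrm{Kos}^2Q(E).$$

Let the $e_i$ act by left multiplication. Derived tensor products respect finite products of rings and filtered colimits. Hence the natural maps
$$e_iQ(E)\to Q(E^{(i)}),\qquad Q(E)\Big/\bigoplus_ie_iQ(E)\to Q(E^\infty)$$
are quasi-isomorphisms, and they respect both actions. Each $Q(E^{(i)})$ is acyclic. It remains to show that $\mathrm{Kos}^2Q(E^\infty)$ is acyclic.

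Both actions on $Q(E^\infty)$ factor through $\mathcal O=k[\mathcal X]/(z_j-z_{j+1}y_j:j\ge1)$. Define
$$\Theta=\operatorname{colim}_j\mathcal O[\theta_j],\qquad d\theta_j=z_j,\qquad \theta_j\mapsto y_j\theta_{j+1},$$
where $\theta_j$ is exterior, of degree $-1$ and weight $\delta_j$. For a dg $\mathcal O$-module $M$, the injection $M\to M\otimes_{\mathcal O}\Theta$ has cokernel
$$\operatorname{colim}\big(M\theta_1\xrightarrow{y_1}M\theta_2\xrightarrow{y_2}\cdots\big).\tag{4.4}$$
Each $y_j$ is null-homotopic on $\mathrm{Kos}(M)$, so the Koszul complex of (4.4) is acyclic. It therefore suffices to prove that
$$\Theta\otimes_{\mathcal O}Q(E^\infty)\otimes_{\mathcal O}\Theta\tag{4.5}$$
is acyclic.

Put $R=E^\infty\otimes_{\mathcal O}\Theta$. This $\Gamma$-algebra has three properties.

- (α) The map $E_0^\infty\to R_0$ is a quasi-isomorphism. Its cokernel is $\operatorname{colim}_jE^\infty_{-\delta_j}\theta_j$, which is acyclic by (4.3).
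- (β) $R$ is strongly graded. The element $s_j-\theta_{j+1}\eta_j$ is a cocycle of weight $\delta_j$. It is invertible because $\theta_{j+1}$ generates a square-zero ideal.
- (γ) Each $y_j$ is a coboundary in $R$, since it is $z_{j+2}=d\theta_{j+2}$ times a cocycle.

The complex (4.5) is the cone of
$$f:R\otimes^L_{E_0^\infty}R\to(R\otimes k\Gamma)\otimes_{\mathcal O}\Theta .$$
By (γ) and (4.4), the inclusion of $R\otimes k\Gamma$ in the target is a quasi-isomorphism. So is its retraction $r$, given by $\theta_j\mapsto\theta_j\otimes g_{\delta_j}$. The composite $rf$ is
$$R\otimes_{E_0^\infty}^LR\to R\otimes_{R_0}^LR\to R\otimes k\Gamma,$$
which is a quasi-isomorphism by (α) and (β). Thus $f$ is a quasi-isomorphism, and $B\to K$ is Galois.

**The kernel of $F$ is zero.** Let $M$ be a cofibrant $B$-module with $M\otimes_BK$ acyclic. This $K$-module is cofibrant, hence contractible. So $M\otimes_BN$ is acyclic for every left dg $K$-module $N$.

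Sending every $\tau_x$ to zero gives maps of dg algebras $K\to\check E^{(i)}$ and $K\to\check E^\infty$. The $B$-module $E^{(i)}$ has a finite filtration whose quotients are $\check E^{(i)}$-modules. Hence $M\otimes_BE^{(i)}$ is acyclic, and so is its weight-zero summand $Me_i$.

Likewise $M\otimes_B\check E_0^\infty$ is acyclic. By (4.3), so is
$$M\otimes_BE_0^\infty=M\Big/\bigoplus_iMe_i.$$
It follows that $M$ is acyclic.

**$F$ is not an equivalence.** If it were, Section 3 would show that $\mu_N$ is a quasi-isomorphism for every Hopf module $N$. Take $N=\mathrm{Kos}(E\langle-\delta_1\rangle)$. On underlying complexes, $\mu_N$ is the map
$$E_{-\delta_1}\otimes_B^LK\to K.$$
It commutes with the idempotents $e_i$. Dividing by the sum of their images would give a quasi-isomorphism
$$E^\infty_{-\delta_1}\otimes_B^LK\to\mathrm{Kos}(E^\infty).$$
The source is acyclic by (4.3). The target is not acyclic, because it maps as a dg algebra to $\check E^\infty$, where $1$ is not a coboundary. This is a contradiction.

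**Conclusion.** By Lemma 2.1(c), factor $B\to A\xrightarrow{\sim}K$ with $A$ cofibrant over $B$ on both sides. All the properties just proved pass to $A$. Thus $B\to A$ is a homotopic Hopf–Galois extension in Hess's sense. By Lemma 2.2, Can is a Quillen equivalence. The composite $\beta_*\circ\mathrm{Can}$ is not a Quillen equivalence, so neither is $\beta_*$. ∎

## 5. Proof of Theorem C

Theorem A gives (2)⇒(1). By Lemma 2.2, both remaining assertions follow if we prove that, for Galois $\varphi$, the functor $F$ induces an equivalence
$$\mathbf D(B)/\ker F\simeq\mathbf D(\mathcal M_A^H).\tag{5.1}$$
For this we may assume that $A$ is h-injective.

**Case (ii).** The map $\mu_{V\otimes A}$ is a quasi-isomorphism when $V$ has trivial coaction. Every finite-dimensional comodule is an iterated extension of trivial ones. Since $A$ is h-injective, the functor $V\mapsto(V\otimes A)^H=\mathrm{Hom}_H(V^*,A)$ takes short exact sequences to triangles. So $\mu_{V\otimes A}$ is a quasi-isomorphism for finite-dimensional $V$, and then for all $V$ by filtered colimits.

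The bar filtration extends this to $N\otimes_A^LA$. The map $N\otimes_A^LA\to N$ is a homotopy equivalence of comodules, so every $\mu_N$ is a quasi-isomorphism. For fibrant $N$ this map is the derived counit. Hence the right adjoint of $F$ is fully faithful, which gives (5.1).

**Case (i).** Let $\mathcal C$ be the thick subcategory in (i). By (C3), it is closed under tensoring with any comodule on either side. Let $\mathcal W$ be the class of finite-dimensional comodules in $\mathcal C$. If $W\in\mathcal W$, then $W^*\in\mathcal W$, because it is a retract of $W^*\otimes W\otimes W^*$.

*The objects $W\otimes A$, for $W\in\mathcal W$, are compact.* The comodule $A\otimes W^*$ is h-injective and lies in $\mathcal C$. It is therefore a homotopy retract of a finite iterated cone of cofree comodules. By (C3), $(Z\otimes A\otimes W^*)^H$ is acyclic for acyclic $Z$.

If $N$ is an acyclic Hopf module, then
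$$\mathrm{Hom}_A^H(W\otimes A,N)=(N\otimes W^*)^H$$
is a retract of such a complex, so it is acyclic. Thus this Hom complex computes maps in the derived category for every $N$. It commutes with direct sums.

*These objects generate.* Suppose that $(N\otimes W^*)^H$ is acyclic for all $W\in\mathcal W$. Choose a non-acyclic $W_0\in\mathcal W$. Then $(N\otimes W_0^*\otimes V^*)^H$ is acyclic for every finite-dimensional $V$. Taking the colimit over finite-dimensional subcomodules $V^*\subset H$ shows that $N\otimes W_0^*$ is acyclic. So $N$ is acyclic.

*They come from perfect $B$-modules.* For a complex $X$ with trivial coaction, the Hopf module $(X\otimes H)\otimes A$ is isomorphic to the fibrant cofree Hopf module $X\otimes A\otimes H$. The isomorphism is $x\otimes h\otimes a\mapsto x\otimes a_0\otimes ha_1$. On this module the derived counit is $X\otimes\beta$, which is invertible. So the derived counit is invertible on $W\otimes A$.

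It follows that there is a quasi-isomorphism $W\otimes A\to M\otimes_BA$ with $M$ semifree. It lands in $P\otimes_BA$ for some finite semifree submodule $P$, so $W\otimes A$ is a retract of $F(P)$. Since $B\simeq A^H$, the functor $F$ is fully faithful on perfect modules. Idempotents split in $\mathbf D(B)$, so $W\otimes A\cong F(P_W)$ for a perfect module $P_W$.

Finally, the map
$$\mathrm{Hom}(P_W,M)\to\mathrm{Hom}(FP_W,FM)$$
is bijective for all shifts of $B$. By compactness it is bijective for all $M$. Let $\mathcal P$ be the localizing subcategory generated by the $P_W$. Then $F|_{\mathcal P}$ is an equivalence, and $\ker F=\mathcal P^\perp$. Because $\mathcal P$ is generated by compact objects, $\mathcal P\to\mathbf D(B)/\mathcal P^\perp$ is an equivalence. This proves (5.1). ∎

**Remark.** The Hopf algebra of Theorem B is the union of its Hopf subalgebras $k\Gamma\otimes\Lambda[\tau_x:x\in\mathcal X']$ with $\mathcal X'$ finite. Each of these satisfies (i), because its exterior factor is a finite-dimensional summand of the regular comodule. So the class of Hopf algebras for which (1)⇔(2) always holds is not closed under directed unions.
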